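# Isospectral staircase matrices and Hessenberg varieties via Lagrange multipliers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayzenberg and Buchstaber proved that the manifold $X_h$ of isospectral staircase Hermitian matrices and the regular semisimple Hessenberg variety $Y_h$ have the same orbit space, unlabeled GKM-graph, equivariant cohomology ring and Betti numbers. We give a short proof of this theorem, including the smoothness and equivariant formality of both spaces. It rests on one lemma about commuting matrices. The lemma shows that the staircase equations on the unitary group are independent, and it finds the critical points of a function that descends to a Morse function on both spaces. We use neither the Toda flow nor any earlier result on Hessenberg varieties.

## 1. Introduction

Let $h\colon[n]\to[n]$ be a Hessenberg function, that is, a nondecreasing function with $h(i)\ge i$. Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ with real entries $\lambda_1<\dots<\lambda_n$. These data determine two spaces. The first is the Hessenberg variety
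$$Y_h=\{V_\bullet\in \mathrm{Fl}_n\mid \Lambda V_i\subset V_{h(i)}\text{ for all } i\}$$
in the manifold of complete flags in $\mathbb C^n$. The second is the space $X_h$ of Hermitian matrices with eigenvalues $\lambda_1,\dots,\lambda_n$ whose $(i,j)$ entry vanishes whenever $i>h(j)$. The torus $T$ of diagonal unitary matrices acts on $Y_h$ through its action on $\mathbb C^n$, and on $X_h$ by conjugation.

For tridiagonal matrices, $X_h$ was studied by Tomei [To] in the real case and was compared with the toric variety $Y_h$ by Bloch, Flaschka and Ratiu [BFR]. The two spaces need not be diffeomorphic, even for $n=3$. Ayzenberg and Buchstaber [AB] showed that for every $h$ they nevertheless share many invariants. The link between them is the following.

**Theorem 1.1.** *The set $Z_h=\{U\in U(n)\mid U^{-1}\Lambda U\in X_h\}$ is a closed smooth submanifold of $U(n)$. It is invariant under left and right multiplication by $T$, and $T\backslash Z_h=X_h$, $Z_h/T=Y_h$.*

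In this paper we reprove Theorem 1.1 together with the theorems of [AB] on the topology of $X_h$ and on its relation to $Y_h$. These are stated below as Theorems 2.1 and 2.3.

The proof in [AB] handles the two spaces separately. For $X_h$ it uses the convergence of the generalized Toda flow, a local lemma of Tomei, a special metric in which the flow is a gradient, and the linearization of the flow. For $Y_h$ it quotes smoothness, the vanishing of odd cohomology and the GKM-graph from the literature (see [dMPS], [AHM]).

Later work offers other routes to parts of the result. Masuda and Sato [MS] deduce the smoothness of $X_h$ from that of $Y_h$, as [AB] also suggests. Both they and Kiem and Lee [KL] quote the vanishing of odd cohomology from [AB]. Martínez Torres and Tomei [MT] use $LU$ and $QR$ factorizations to build an atlas adapted to the Toda flow, the Bruhat cells and the staircase submanifolds.

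We work on $Z_h$ and consider the function $\operatorname{Tr}(NU^{-1}\Lambda U)$, where $N=\operatorname{diag}(n,n-1,\dots,1)$. A linear relation between its differential and the differentials of the equations of $Z_h$ amounts to a commutator equation, which Lemma 3.1 solves. This gives smoothness and the critical points at once, with no flow, metric or factorization. A Taylor expansion then gives the Morse indices. The function is invariant under both actions of $T$, so each step applies to $X_h$ and $Y_h$ simultaneously.

Several ingredients are not ours.

- The space $Z_h$, and the double quotient argument for items (1) and (3) of Theorem 2.3, come from [AB], which develops an idea of [BFR].
- The function above and its Hessian are classical in the study of the Toda flow; see [To], [dMP], [AB] and, recently, [Ma]. The sum in (3.2) is proportional to its derivative along that flow.
- The commutator criterion for transversality is known in matrix theory as the strong spectral property [BFH].
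- The last step of Lemma 3.1 uses that a nonzero nilpotent matrix cannot commute with a matrix of simple spectrum. The same principle underlies the proof of smoothness of Hessenberg varieties by Goresky, Kottwitz and MacPherson [GKM, §1.5].

Our contribution is the combined form of Lemma 3.1 and its use on $Z_h$. We have not found these in the literature.

## 2. Staircase Hermitian matrices

Let $M_n$ be the real vector space of Hermitian $n\times n$ matrices, with the inner product $\operatorname{Tr}(AB)$. Put
$$M_h=\{A\in M_n\mid A_{ij}=0\text{ if } i>h(j)\text{ or } j>h(i)\}.$$
Thus $X_h$ consists of the matrices in $M_h$ with spectrum $\lambda$. Let $X_h^{\mathbb R}$ be the set of real matrices in $X_h$.

Call a pair $(i,j)$ *admissible* if $i<j\le h(i)$. There are $d=\sum_i(h(i)-i)$ admissible pairs, and $\dim M_h=n+2d$. For a permutation $\sigma\in\Sigma_n$, let $\operatorname{inv}_h(\sigma)$ be the number of admissible pairs with $\sigma(i)>\sigma(j)$. Cohomology has integer coefficients.

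**Theorem 2.1** (cf. [AB, Theorem 3.5]).

1. *The spaces $X_h$ and $Y_h$ are closed smooth manifolds of dimension $2d$, and $X_h^{\mathbb R}$ is a closed smooth manifold of dimension $d$. Their diffeomorphism types do not depend on $\lambda$.*
2. *Each of $X_h$, $Y_h$ is homotopy equivalent to a CW-complex with one cell of dimension $2\operatorname{inv}_h(\sigma)$ for each $\sigma\in\Sigma_n$. Hence odd cohomology vanishes, and $H^{2k}$ is free of rank $\#\{\sigma\mid \operatorname{inv}_h(\sigma)=k\}$.*

We use the terminology of [AB]. The equivariant cohomology of a $T$-space $X$ is $H_T^*(X)=H^*(X\times_TET)$. The space is *equivariantly formal* if the Serre spectral sequence of $X\times_TET\to BT$ degenerates at $E_2$. The *orbit type filtration* of $X/T$ is the filtration by dimension of orbits.

**Definition 2.2.** A closed orientable even-dimensional manifold with a smooth $T$-action is a *GKM-manifold* if:

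- (a) it is equivariantly formal;
- (b) it has finitely many fixed points;
- (c) at each fixed point the tangent weights are pairwise non-collinear;
- (d) every closed invariant surface made of orbits of dimension at most one contains a fixed point.

The orbits of dimension at most one then form the *equivariant 1-skeleton*, which consists of the fixed points and of 2-spheres joining them. The *unlabeled GKM-graph* has the fixed points as vertices and these spheres as edges.

**Theorem 2.3** ([AB, Proposition 3.9 and Theorem 3.11]). *Both $X_h$ and $Y_h$ are GKM-manifolds, and:*

1. *there is a homeomorphism $X_h/T\cong Y_h/T$ preserving the orbit type filtration;*
2. *their unlabeled GKM-graphs coincide;*
3. *$H_T^*(X_h)\cong H_T^*(Y_h)$ as graded rings;*
4. *$H^k(X_h)\cong H^k(Y_h)$ for every $k$.*

Besides the implicit function theorem and basic algebraic topology, the proofs use three textbook results.

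- The quotient of a manifold by a free smooth action of a compact Lie group is a manifold, and the projection is a smooth principal bundle.
- A proper submersion is a locally trivial smooth fibration (Ehresmann [E]).
- A closed manifold with a Morse function is homotopy equivalent to a CW-complex with one $k$-cell for each critical point of index $k$ ([Mi, Theorem 3.5]).

## 3. Lagrange multipliers

Write $A_-$ and $A_+$ for the strictly lower and strictly upper triangular parts of a matrix $A$. The orthogonal complement $M_h^\perp\subset M_n$ consists of the matrices $Q=Q_-+Q_+$ such that $Q_+=(Q_-)^*$ and $Q_-$ is supported on the positions $(i,j)$ with $i>h(j)$. Recall that $N=\operatorname{diag}(n,n-1,\dots,1)$.

**Lemma 3.1.** *Let $L\in M_h$ have simple spectrum. Suppose that $[L,Q+cN]=0$, where $Q\in M_h^\perp$ and $c\in\mathbb R$. Then $Q=0$, and if $c\ne0$ then $L$ is diagonal.*

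*Proof.* If $L_{ik}(Q_-)_{kj}\ne0$, then $h(j)<k\le h(i)$, so $j<i$ by monotonicity of $h$. If $(Q_-)_{ik}L_{kj}\ne0$, then $j\le h(k)<i$. Hence $[L,Q_-]$ is strictly lower triangular. Taking adjoints, $[L,Q_+]$ is strictly upper triangular. The strictly lower triangular part of the given equation is therefore
$$[L,Q_-]+c\,[L_-,N]=0.\tag{3.1}$$
Multiply by $L$ and take the trace. Since $\operatorname{Tr}(L[L,Q_-])=0$, we get
$$c\sum_{i>j}(i-j)\,|L_{ij}|^2=0.\tag{3.2}$$
Thus $cL_-=0$, which proves the second claim. Now (3.1) says that $Q_-$ commutes with $L$. It preserves the $n$ eigenlines of $L$, so it is diagonalizable. It is also nilpotent, so $Q_-=0$ and $Q=0$. $\square$

For $U\in U(n)$ put $L_U=U^{-1}\Lambda U$. For $R\in M_n$ define a function on $U(n)$ by $f_R(U)=\operatorname{Tr}(RL_U)$. We identify a skew-Hermitian matrix $\xi$ with the tangent vector of the curve $\tau\mapsto Ue^{\tau\xi}$ at $U$. We have
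$$L_{Ue^\xi}=L_U+[L_U,\xi]+\tfrac12[[L_U,\xi],\xi]+O(|\xi|^3),\tag{3.3}$$
so $df_R(\xi)=\operatorname{Tr}([R,L_U]\,\xi)$. The matrix $[R,L_U]$ is itself skew-Hermitian, and taking it as $\xi$ shows that
$$df_R=0\text{ at }U\iff[L_U,R]=0.\tag{3.4}$$

*Proof of Theorem 1.1 and Theorem 2.1(1).* The set $Z_h$ is the common zero set of the functions $f_Q$, where $Q$ runs over a basis of $M_h^\perp$. By (3.4) and Lemma 3.1 with $c=0$, their differentials are linearly independent at each point of $Z_h$. So $Z_h$ is a closed submanifold of dimension $n^2-\dim M_h^\perp=n+2d$.

Let $(s,t)\in T\times T$ act on $U(n)$ by $U\mapsto sUt^{-1}$. Each factor acts freely. Since $L_{sUt^{-1}}=tL_Ut^{-1}$, the action preserves $Z_h$.

The map $U\mapsto L_U$ identifies $T\backslash U(n)$ with the manifold of all Hermitian matrices with spectrum $\lambda$. It takes $T\backslash Z_h$ onto $X_h$.

The quotient $U(n)/T$ is identified with $\mathrm{Fl}_n$ by sending a matrix with columns $u_1,\dots,u_n$ to the flag $V_j=\langle u_1,\dots,u_j\rangle$. We have $\Lambda u_j=\sum_i(L_U)_{ij}u_i$. As $h$ is nondecreasing, the flag lies in $Y_h$ exactly when $(L_U)_{ij}=0$ for all $i>h(j)$. As $L_U$ is Hermitian, this means $L_U\in M_h$. Hence $Z_h/T=Y_h$.

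It follows that $X_h$ and $Y_h$ are closed submanifolds of dimension $2d$. On each of them, the remaining factor of $T\times T$ induces the action described in the introduction.

Now let $\lambda$ vary in the convex set $C=\{\lambda_1<\dots<\lambda_n\}$. The same equations define a subset $\mathcal Z\subset U(n)\times C$, and their differentials are already independent along $U(n)$. Hence $\mathcal Z$ is a manifold and $\mathcal Z\to C$ is a proper submersion. So are the induced maps $T\backslash\mathcal Z\to C$ and $\mathcal Z/T\to C$, whose fibers are $X_h$ and $Y_h$. By Ehresmann's theorem, the diffeomorphism types of these fibers do not depend on $\lambda$.

For $X_h^{\mathbb R}$, replace $U(n)$, $T$ and $M_n$ by $O(n)$, $\{\pm1\}^n$ and the real symmetric matrices. Formula (3.4) and Lemma 3.1 apply unchanged. There are now $\binom n2-d$ independent equations on $O(n)$, so the dimension is $d$. $\square$

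Let $w_\sigma$ be the permutation matrix with $w_\sigma e_i=e_{\sigma(i)}$, and put
$$A_\sigma=L_{w_\sigma}=\operatorname{diag}(\lambda_{\sigma(1)},\dots,\lambda_{\sigma(n)}).$$
The matrix $L_U$ is diagonal exactly when $U$ lies in one of the cosets $Tw_\sigma=w_\sigma T$. Such a coset is a single point of $X_h$ and also a single point of $Y_h$. We denote both points by $\sigma$.

*Proof of Theorem 2.1(2).* The function $F=f_N$ is $T\times T$-invariant, so it descends to smooth functions on $X_h$ and $Y_h$. Their critical points are the images of the critical points of $F|_{Z_h}$.

By the Lagrange multiplier rule, $U\in Z_h$ is critical if and only if $df_{Q+N}=0$ at $U$ for some $Q\in M_h^\perp$. By (3.4) and Lemma 3.1 with $c=1$, this forces $L_U$ to be diagonal. Conversely, if $L_U$ is diagonal, then (3.4) shows that $U$ is critical for $F$ even on the whole of $U(n)$. So on both manifolds the critical points are the points $\sigma\in\Sigma_n$.

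The tangent space of $Z_h$ at $w_\sigma$ is given by the condition $[A_\sigma,\xi]\in M_h$. Since
$$[A_\sigma,\xi]_{ij}=(\lambda_{\sigma(i)}-\lambda_{\sigma(j)})\,\xi_{ij},$$
it consists of the skew-Hermitian matrices of staircase form. Its diagonal matrices are the tangent space of $Tw_\sigma=w_\sigma T$. Let $W\cong\mathbb C^d$ be the complementary subspace of matrices with zero diagonal, with coordinates $\xi_{ij}$ indexed by the admissible pairs. The two projections identify $W$ with the tangent spaces at $\sigma$ of both $X_h$ and $Y_h$.

By (3.3), the linear term of $F(w_\sigma e^\xi)$ vanishes and its quadratic term is
$$\tfrac12\operatorname{Tr}\bigl([A_\sigma,\xi]\,[\xi,N]\bigr)=\sum_{i<j}(j-i)\,(\lambda_{\sigma(j)}-\lambda_{\sigma(i)})\,|\xi_{ij}|^2.\tag{3.5}$$
The Hessian of a function at a critical point is compatible with pullback by smooth maps. Apply this to the inclusion $Z_h\subset U(n)$ and to the two projections. On both $X_h$ and $Y_h$, the Hessian at $\sigma$ is then twice the restriction of (3.5) to $W$. This form is nondegenerate of index $2\operatorname{inv}_h(\sigma)$.

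Morse theory now gives the required CW-complexes. All their cells have even dimension, so the cellular differentials vanish. $\square$

## 4. Torus action

*Proof of Theorem 2.3.* We prove (1), (3) and (4) first, and then treat (2) together with the GKM conditions.

(1) By Theorem 1.1, both orbit spaces equal $Z_h/(T\times T)$. Let $U\in Z_h$ have images $x\in X_h$ and $y\in Y_h$. Their stabilizers are
$$\operatorname{Stab}(x)=T\cap U^{-1}TU,\qquad \operatorname{Stab}(y)=T\cap UTU^{-1}.$$
These groups are conjugate by $U$, so corresponding orbits have the same dimension.

(3) Each factor of $T\times T$ acts freely on $Z_h$. Hence the space $(Z_h\times ET\times ET)/(T\times T)$ fibers over both $X_h\times_TET$ and $Y_h\times_TET$, with contractible fiber $ET$. Therefore
$$H_T^*(X_h)\cong H^*_{T\times T}(Z_h)\cong H_T^*(Y_h)$$
as graded rings.

(4) This follows from Theorem 2.1(2).

(2) Let $\epsilon_i$ be the character $t\mapsto t_i$ of $T$. The torus multiplies the entry $L_{ij}$ of $L\in X_h$ by the character $\epsilon_i-\epsilon_j$. For $i<j$ these characters are nonzero and pairwise non-collinear. So $L$ is fixed exactly when it is diagonal, and its orbit is one-dimensional exactly when it has a single nonzero entry above the diagonal.

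For an admissible pair $(i,j)$, let $K_{ij}\supset T$ be the group of unitary matrices whose off-diagonal entries vanish outside the positions $(i,j)$ and $(j,i)$. Thus $K_{ij}\cong U(2)\times U(1)^{n-2}$. The matrix $L_U$ has this same pattern if and only if it equals $k^{-1}A_\sigma k$ for some $\sigma$ and some $k\in K_{ij}$. Equivalently, $U$ lies in a coset $Tw_\sigma K_{ij}=w_\sigma K_{ij}$. All these cosets lie in $Z_h$.

It follows that the equivariant 1-skeleton of $X_h$ consists of the fixed points $\sigma$ and the images of the cosets $w_\sigma K_{ij}$. By the proof of (1), the same holds for $Y_h$. The two images of a coset are
$$T\backslash w_\sigma K_{ij}\cong T\backslash K_{ij}\cong S^2,\qquad w_\sigma K_{ij}/T\cong K_{ij}/T\cong S^2.$$
Each contains exactly two fixed points, $\sigma$ and $\sigma\cdot(i\,j)$. A point $U$ with $L_U$ non-diagonal lies in at most one of the cosets, so distinct spheres meet only at fixed points. Both graphs therefore have the vertex set $\Sigma_n$ and the edges $\{\sigma,\sigma\cdot(i\,j)\}$ for admissible $(i,j)$.

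It remains to check Definition 2.2. The CW-complexes of Theorem 2.1(2) have no 1-cells, so the components of $X_h$ and $Y_h$ are simply connected and hence orientable.

Condition (a) holds because the $E_2$ page is concentrated in even total degree. Condition (b) was shown above.

For (c), let $s,t\in T$ and put $s'=w_\sigma^{-1}sw_\sigma$. Then
$$T\,w_\sigma e^{\xi}t^{-1}=T\,w_\sigma e^{t\xi t^{-1}},\qquad s\,w_\sigma e^{\xi}\,T=w_\sigma e^{s'\xi s'^{-1}}\,T.$$
So the coordinate $\xi_{ij}$ of $W$ has weight $\epsilon_i-\epsilon_j$ on $X_h$ and weight $\epsilon_{\sigma(i)}-\epsilon_{\sigma(j)}$ on $Y_h$. In both cases the weights are pairwise non-collinear.

For (d), removing the fixed points from the 1-skeleton leaves a finite disjoint union of open cylinders. Such a space contains no closed surface. $\square$
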